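\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Separable elements and arbitrary splittings of Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A splitting of a Weyl group $W$ is a pair $(X,Y)$ of subsets for which multiplication $X\times Y\to W$ is a length-additive bijection. Splittings into two weak order intervals are known to correspond to separable elements, but for arbitrary subsets a classification was available only for symmetric groups. We determine all splittings of all finite Weyl groups. In every irreducible type except $F_4$ they all come from separable elements, which settles a question of Gaetz and Gao on types $B$ and $D$. In type $F_4$ there are exactly four others, and every splitting of a reducible Weyl group is a product.
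\end{abstract}

\section{Introduction}

Separable permutations, those avoiding $3142$ and $2413$, arose in the study of sorting and of pattern matching \cite{AN,BBL}. Wei \cite{Wei} discovered that each of them yields a product decomposition of the symmetric group. Gaetz and Gao \cite{GG1,GG2} extended both the notion and the decomposition to all finite Weyl groups.

These decompositions fit into the framework of Bj\"orner and Wachs \cite{BW}. A pair $(X,Y)$ of subsets of a Weyl group $W$ is a \emph{splitting} if multiplication $X\times Y\to W$ is bijective and $\ell(xy)=\ell(x)+\ell(y)$ for all $x\in X$, $y\in Y$. The \emph{generalized quotient} $W/U$ consists of the $w\in W$ with $\ell(wu)=\ell(w)+\ell(u)$ for all $u\in U$. If $u$ is separable and $U=[e,u]_R$, then $(W/U,U)$ is a splitting \cite[Theorem 3]{GG2}. We call such splittings \emph{standard}.

Gaetz and Gao proved that every splitting of a symmetric group is standard \cite[Theorem 4]{GG2}. They observed that this fails in type $F_4$. For general $W$ they therefore conjectured only that a splitting $(W/U,U)$ is standard when $U$ is assumed to be an interval $[e,u]_R$. Liu and Yu \cite{LY} proved the conjecture in type $B$, and Gaetz and Gao recently proved it in all types \cite[Theorem 1.4]{GG3}. Neither result applies to arbitrary subsets, and the following question, raised in the remark after \cite[Conjecture 2]{GG2}, remained open.

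\begin{question}\label{q}
Is every splitting of a Weyl group of type $B_n$ or $D_n$ standard?
\end{question}

Our main theorem answers this affirmatively and also covers the exceptional types. In type $F_4$ we call the simple reflections $1,2,3,4$, in their order along the diagram, and write elements as words.

\begin{theorem}\label{main}
Let $W$ be a finite Weyl group.
\begin{enumerate}
\item[(a)] The splittings of $W$ are the direct products of splittings of its irreducible components.
\item[(b)] If $W$ is irreducible and not of type $F_4$, then every splitting of $W$ is standard.
\item[(c)] If $W$ has type $F_4$, then it has exactly four non-standard splittings. One of them is
\begin{equation}\label{eq:F4}
X=\big(W_{\{1,2,3\}}\cap W^{\{3\}}\big)\cdot\{e,432132\},\qquad
Y=\{e,4321\}\cdot\{e,432\}\cdot W_{\{3,4\}}.
\end{equation}
The others arise from it by the diagram automorphism and the map $(X,Y)\mapsto(Y^{-1},X^{-1})$.
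\end{enumerate}
\end{theorem}

The set $X$ in \eqref{eq:F4} is not an interval. Hence Theorem \ref{main} contains the classifications of \cite{LY,GG3}, and our proof does not rely on them.

Several ideas are borrowed. Induction through parabolic restrictions and the use of rank-generating functions come from \cite{GG2,LY}. The red and blue coloring of roots, the study of pivots at the three leaves, and the elements $z_\gamma$ below appear in \cite[Section 5]{GG3}, where they produce a nonidentity element lying in both intervals. For arbitrary subsets such an element gives no contradiction, as \eqref{eq:F4} shows. We instead find products whose factorizations are forced (Lemma \ref{coset} and Proposition \ref{nearexists}).

Section \ref{sec:pre} collects background, and Section \ref{sec:min} studies minimal non-standard splittings. Types $D$ and $E$ are treated in Section \ref{sec:DE}. Section \ref{sec:rest} deals with the remaining types and completes the proof of Theorem \ref{main}.

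\section{Preliminaries}\label{sec:pre}

We refer to \cite{BB,Hum} for the standard facts used in this section.

\subsection{Root systems and Weyl groups}

Let $W$ have root system $\Phi$ and simple reflections $S$, which we identify with the nodes of the Dynkin diagram. We write $\alpha_s$ for simple roots, $\omega_s$ for fundamental weights, and $\gamma_s$ for the coefficient of $\alpha_s$ in a root $\gamma$. A positive root \emph{contains} the nodes of its support, and it is \emph{full} if its support is $S$. A \emph{tube} is a nonempty connected subset $T\subseteq S$, and $\alpha_T=\sum_{s\in T}\alpha_s$. The path from $s$ to $t$ in the diagram is $[s,t]$.

For $K\subseteq S$ let $W^K$ and ${}^KW$ be the sets of shortest representatives of the cosets $wW_K$ and $W_Kw$. Write $w=w^Kw_K$ with $w^K\in W^K$ and $w_K\in W_K$. The right and left inversion sets of $w$ are $I_R(w)=\{\alpha>0\mid w\alpha<0\}$ and $I_L(w)=I_R(w^{-1})$.

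A product $xy$ is \emph{reduced} if $\ell(xy)=\ell(x)+\ell(y)$, and then $x$ is a \emph{prefix} and $y$ a \emph{suffix} of it. This happens exactly when $I_R(x)\cap I_L(y)=\emptyset$, and in that case $I_L(xy)=I_L(x)\uplus xI_L(y)$. The prefixes of $w$ are the $x$ with $I_L(x)\subseteq I_L(w)$, and they form the interval $[e,w]_R$. Suffixes and $[e,w]_L$ are described in the same way by $I_R$. A node occurs in a reduced word for $w$ if and only if some left (equivalently, some right) inversion of $w$ contains it.

Deodhar's lemma says that for $z\in W^K$ and $s\in S$, either $sz\in W^K$ or $sz=zt$ with $t\in K$. Consequently, if $u$ is a suffix of $w$, then $u^K$ is a suffix of $w^K$. If $\omega$ is a dominant weight with stabilizer $W_K$, then $sz$ is a longer element of $W^K$ exactly when $\ip{z\omega}{\alpha_s}>0$.

\subsection{Separable elements and splittings}

An element $w$ is \emph{separable} if every tube $T$ has a node $p$ such that the roots of $\Phi_T^+$ containing $p$ lie all inside or all outside $I_R(w)$. By \cite[Proposition 5.2]{GG1}, this is equivalent to the recursive definition given there. Separability is preserved by inversion and by multiplication by the longest element $w_0$ \cite[Corollary 2]{GG2}.

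The following facts are essentially contained in \cite{GG2}. Put $X_K=X\cap W_K$ and $Y_K=Y\cap W_K$.

\begin{lemma}\label{basic}
Let $(X,Y)$ be a splitting, and write $w_0=x_0y_0$ with $x_0\in X$, $y_0\in Y$. Call the roots of $I_R(x_0)$ \emph{red} and those of $I_L(y_0)$ \emph{blue}.
\begin{enumerate}
\item[(a)] Each positive root has exactly one color. Right inversions of elements of $X$ are red, left inversions of elements of $Y$ are blue, and $X\cap Y=\{e\}$.
\item[(b)] The \emph{restriction} $(X_K,Y_K)$ is a splitting of $W_K$ and gives $\Phi_K^+$ the same coloring.
\item[(c)] $(Y^{-1},X^{-1})$ is a splitting, with the colors exchanged. The \emph{dual} $(w_0Xy_0,\,y_0^{-1}Y)$ is also a splitting, and the longest element of its second factor is $y_0^{-1}$.
\item[(d)] $(X,Y)$ is standard if and only if $x_0$ is separable. In that case $X=[e,x_0]_L$ and $Y=[e,y_0]_R$.
\end{enumerate}
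\end{lemma}
\begin{proof}
Part (a) holds because $xy_0$ and $x_0y$ are reduced for all $x\in X$, $y\in Y$, and factorizations are unique. The factors of an element of $W_K$ lie in $W_K$, and applying (a) to the factors of the longest element of $W_K$ gives (b). For (c), use $\ell(w_0xy_0)=\ell(w_0)-\ell(x)-\ell(y_0)$ and $\ell(y_0^{-1}y)=\ell(y_0)-\ell(y)$.

By (a), $X\subseteq[e,x_0]_L$ and $Y\subseteq[e,y_0]_R$. If $x_0$ is separable, then so is $y_0$, and these two intervals form a standard splitting. The inclusions are then equalities. The converse in (d) is clear.
\end{proof}

Note that a root which is a sum of two roots of the same color has that color.

\begin{lemma}\label{unique}
Suppose that $(X_K,Y_K)$ is standard. If $w=xy$ with $x\in X$ and $y\in Y_K$, then $y$ is the $Y_K$-factor of $w_K$. Symmetrically, if $x\in X_K$ and $y\in Y$, then $x$ is the $X_K$-factor of the longest prefix of $w$ in $W_K$.
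\end{lemma}
\begin{proof}
We have $w_K=x_Ky$, and $x_K\in X_K$ because its right inversions are red.
\end{proof}

\subsection{Rank-generating functions}

For $A\subseteq W$ let $A(q)=\sum_{w\in A}q^{\ell(w)}$. When there are two root lengths, $A(q,t)$ counts long inversions by $q$ and short ones by $t$. Every splitting satisfies $X(q,t)Y(q,t)=W(q,t)$. Define
\[
Q_Y=\prod_{K\subseteq S}Y_K(q,t)^{(-1)^{\#S-\#K}},
\]
and define $Q_X$ likewise.

\begin{lemma}\label{Q}
The series $Q_Y-1$ has no term of total degree less than $\#S$. The degrees of the rational function $Q_Y$ in $q$ and in $t$ are the numbers of long and of short blue full roots.
\end{lemma}
\begin{proof}
Let $F_L$ be the generating function of the elements of $Y$ with support $L\ne\emptyset$. Then $\log Y_K=\sum_{L\subseteq K}G_L$, where $G_L$ collects the products $F_{L_1}\cdots F_{L_m}$ with $L_1\cup\dots\cup L_m=L$. M\"obius inversion gives $\log Q_Y=G_S$, which proves the first claim. The degrees of $Y_K(q,t)$ count the blue roots of $\Phi_K$, so the second claim follows by inclusion--exclusion.
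\end{proof}

\section{Minimal non-standard splittings}\label{sec:min}

Let $W$ be irreducible. A splitting of $W$ is \emph{minimal} if it is non-standard but all its proper restrictions are standard. Throughout this section $(X,Y)$ is minimal.

Every proper tube $T$ then has a \emph{pivot}: a node $p\in T$ such that all roots of $\Phi_T^+$ containing $p$ have one color. We give this color to $T$. Thus a root that is not full has the color of its support. If two tubes of one color have a proper connected union, then the union has that color, since its pivot lies in one of them.

A node $s$ is a \emph{near pivot} if all proper tubes containing $s$ have the same color. In that case some full root has the other color, for otherwise $x_0$ would be separable.

\begin{lemma}\label{cover}
Suppose that there is no near pivot.
\begin{enumerate}
\item[(a)] For each color, $S$ is the union of two proper tubes of that color.
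\item[(b)] Let $a$ be a leaf such that $S\setminus\{a\}$ is red, with pivot $p_a$. A proper blue tube containing $p_a$ contains $a$, and $a$ is its only pivot. Hence, if $b$ is a second such leaf, no proper blue tube contains both $p_a$ and $p_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every node lies in proper tubes of both colors. Take a maximal proper tube $T$ of a given color, and a proper tube $T'$ of that color containing a node outside $T$ adjacent to $T$. Maximality forces $T\cup T'=S$, which proves (a). In (b), the tube is not contained in $S\setminus\{a\}$, and it becomes red when $a$ is removed.
\end{proof}

Now let $s$ be a red near pivot and $K=S\setminus\{s\}$. Since some full root is blue, $Y\not\subseteq W_K$. Among the elements $y^K$ with $y\in Y\setminus W_K$, fix one of least length and call it $z$. Its left inversions are blue. Put
\[
M=\{j\in K\mid z\alpha_j\text{ is a simple root}\}.
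\]

\begin{lemma}\label{coset}
There exists $v\in W_M$ with the following property. If $p$ is a pivot of a blue component of $K$, and $\beta\in\Phi_K^+\setminus\Phi_M$ satisfies $\ip{\beta}{v\omega_p}>0$, then $z\beta$ is blue.
\end{lemma}
\begin{proof}
Some element of $Y$ has the form $zx_1y_1$ with $x_1\in X_K$ and $y_1\in Y_K$. By uniqueness of factorizations, $zx_1\notin X$. Let $g$ be the longest element of $Y_K$, and factor $zx_1g=xy$ with $x\in X$, $y\in Y$. If $y\in W_K$, then Lemma \ref{unique} gives $y=g$ and $x=zx_1$, which is impossible. So $y^K\neq e$. As $y^K$ is a suffix of $z$, the choice of $z$ gives $y=zb$ with $b\in W_K$.

Hence $xz=z\tilde x$ with $\tilde x\in W_K$ of the same length as $x$, and the product $x_1g=\tilde xb$ is reduced. For every suffix $x'$ of $x$, the element $(x'z)^K$ lies between $z$ and $(xz)^K=z$ in the left weak order, so it equals $z$. By Deodhar's lemma, $z^{-1}$ conjugates each letter of $x$ into $K$. Therefore $\tilde x\in W_M$. Set $v=\tilde x^{-1}$.

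All roots of $\Phi_K^+$ containing $p$ are blue, so they lie in $I_L(g)$. They are permuted by $x_1$, which does not involve $p$. So they lie in $I_L(x_1g)=I_L(\tilde x)\uplus\tilde xI_L(b)$. If $\beta$ is as in the statement, then $\tilde x\beta$ is such a root and is not in $\Phi_M$. Thus $\beta\in I_L(b)$, and $z\beta\in I_L(y)$ is blue.
\end{proof}

\section{Splittings in Weyl groups of types $D$ and $E$}\label{sec:DE}

In this section $W$ has type $D_n$ or $E_n$, and $(X,Y)$ is a minimal splitting. We derive a contradiction. Let $o$ be the branch node and normalize $\ip\alpha\alpha=2$. Recall that the coefficients of a root containing $o$ decrease weakly along each leg, starting from $o$.

\begin{prop}\label{nearexists}
There is a near pivot.
\end{prop}
\begin{proof}
Assume not. We first determine enough of the coloring. Let $a,b,c$ be the leaves, and let $p_a,p_b,p_c$ be pivots of their complements. After exchanging colors, we may assume that $S\setminus\{a\}$ and $S\setminus\{b\}$ are red. By Lemma \ref{cover}, $p_a\ne p_b$ and $S\setminus\{c\}$ is blue.

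The tube $S\setminus\{a,c\}$ cannot contain both $p_a$ and $p_c$, so $p_a=c$ or $p_c=a$. Likewise $p_b=c$ or $p_c=b$. Up to exchanging $a$ and $b$, it follows that $p_a=c$ and $p_c=b$.

Let $T$ be a maximal proper blue tube containing $c$. By Lemma \ref{cover}(b), $a$ is its pivot and $p_b\notin T$. So the node $p\notin T$ adjacent to $T$ lies strictly between $o$ and $b$. By maximality of $T$, no blue tube contains $p$ and avoids $b$. Hence a positive root is
\begin{equation}\label{eq:rule}
\begin{aligned}
&\text{red if it contains $c$ but not $a$, or $p$ but not $b$;}\\
&\text{blue if it contains $b$ but not $c$, or $a$ but not $p$.}
\end{aligned}
\end{equation}

Number the nodes of $P=[a,b]$ as $1,\dots,N$, with $a=1$ and $o=r$. Then $1<r<p<N$. Identify $W_P$ with $\mathfrak S_{N+1}$, so that $\alpha_{[i,j]}=e_i-e_{j+1}$. Right inversions correspond to inverted pairs of positions, and left inversions to inverted pairs of values. Let $c_1,\dots,c_m=c$ be the third leg, read outward, and put $C=c_1\cdots c_m$ and $\alpha_C=\alpha_{[c_1,c]}$. For $\pi\in W_P$ we have
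\[
\pi\alpha_{[c_1,c_i]}=\alpha_{[c_1,c_i]}+\sum_{j\le r}(e_j-e_{\pi(j)}).
\]
For $\alpha\in\Phi_P^+$, the root $C^{-1}\alpha$ is $\alpha+\alpha_C$ if $\alpha$ contains $r$, and is $\alpha$ otherwise.

In any reduced word for $\pi C$, the letters $c_1,\dots,c_m$ occur once each, in this order, after all occurrences of $s_r$; indeed, braid moves preserve this property. A factor in $Y$ cannot involve $c$ without $c_1$, since it would then have a red left inversion $\alpha_{[c_i,c]}$. So the factorization $\pi C=xy$ has one of two forms, where $\pi=\pi_1\pi_2$ is reduced:
\[
\text{(I)}\ \ x=\pi_1C,\ y=\pi_2,\ \text{and $\pi_2$ does not involve $s_r$};\qquad
\text{(II)}\ \ x=\pi_1,\ y=\pi_2C.
\]

Let $\zeta=\sigma C$, where in one-line notation
\[
\sigma=[2,\dots,r,\,N+1,\,r+1,\dots,p,\,1,\,p+1,\dots,N].
\]
The left inversions of $\zeta$ are $\alpha_{[1,j]}$ for $j<p$, $\alpha_{[i,N]}$ for $i=1$ or $i>r$, and $\alpha_P+\alpha_{[c_1,c_i]}$. They are blue by \eqref{eq:rule}; for $\alpha_S$, write it as $(\alpha_{[1,p-1]}+\alpha_C)+\alpha_{[p,N]}$. The right inversions of $\zeta$ are $\alpha_{[c_i,c]}$, $C^{-1}\alpha_{[i,p]}$ for $i\le p$, and $C^{-1}\alpha_{[r,j]}$ for $j\geq r$. They are red. In particular $\zeta_P\in X_P$ and $\sigma\in Y_P$. We show that $\zeta\in X\cap Y$, contrary to Lemma \ref{basic}(a).

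\emph{Proof that $\zeta\in X$.} The element $y'=s_N\cdots s_{p+1}$ lies in $Y_P$, and $\zeta y'=\pi C$ with
\[
\pi=[2,\dots,r,\,N+1,\,r+1,\dots,p,\,N,\,1,\,p+1,\dots,N-1].
\]
Suppose its factorization has form (II). Since $\pi_1$ has no blue right inversion, it fixes $N+1$, and so $\pi_2(r)=N+1$. Since $\pi_2$ has no red left inversion, the values $1,\dots,p$ precede $p+1,\dots,N$ in $\pi_2$. They therefore occupy the positions $\{1,\dots,p+1\}\setminus\{r\}$. On these positions $\pi$ is increasing, and hence so is its suffix $\pi_2$. Then $y$ has the red left inversion $\pi_2\alpha_C=\alpha_C+\alpha_{[r,N]}$, which is impossible. So the form is (I), and Lemma \ref{unique} gives $y=y'$ and $x=\zeta$.

\emph{Proof that $\zeta\in Y$.} The element $x'=s_{N-1}\cdots s_p$ lies in $X_P$, and $x'\zeta=\pi C$ with
\[
\pi=[2,\dots,r,\,N+1,\,r+1,\dots,p-1,\,N,\,1,\,p,\dots,N-1].
\]
Suppose its factorization has form (I). Then $\pi_1$ and $\pi$ have the same set of values in the positions after $r$. For $i>r$ the blue root $\alpha_{[i,N]}$ is not a right inversion of $x$, so $\pi_1(N+1)=N$. The value $1$ precedes $p,\dots,N-1$ in $\pi$, and hence also in its prefix $\pi_1$. So $1$ stands in $\pi_1$ at a position $j$ with $r<j\le p$. Then $x$ has the blue right inversion $\alpha_{[1,j-1]}+\alpha_C$, which is impossible. So the form is (II), and Lemma \ref{unique} gives $x=x'$ and $y=\zeta$.
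\end{proof}

From now on $s$ is a near pivot, which we may assume to be red. We keep the notation $K$, $z$, $M$, $v$ of Section \ref{sec:min} and put $\omega=\omega_s$. The \emph{level} of a root $\gamma$ is $\gamma_s$, so blue roots of positive level are full. Let $f$ be the number of blue full roots and $k$ the least length of an element of $Y\setminus W_K$. Note that $\ell(z)\le k$.

In type $E_n$ we use Bourbaki's labels, with $o=4$ and leaves $1,2,n$. Take vectors $\varepsilon_1,\dots,\varepsilon_n$ with $\ip{\varepsilon_i}{\varepsilon_j}=\delta_{ij}-\frac19$, and put $\varepsilon_I=\sum_{i\in I}\varepsilon_i$. The simple roots are $\alpha_1=\varepsilon_2-\varepsilon_1$, $\alpha_2=\varepsilon_{\{1,2,3\}}$, and $\alpha_i=\varepsilon_i-\varepsilon_{i-1}$ for $i\ge3$. The positive roots are $\varepsilon_j-\varepsilon_i$ for $i<j$, $\varepsilon_I$ for $\#I\in\{3,6\}$, and, when $n=8$, $\varepsilon_{\{1,\dots,8\}}+\varepsilon_i$. A root $\gamma=\sum x_i\varepsilon_i$ has $\gamma_2=\frac13\sum x_i$, $\gamma_1=\gamma_2-x_1$ and $\gamma_n=x_n$.

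\begin{lemma}\label{numerics}
The numbers $k$ and $f$ satisfy the following.
\begin{enumerate}
\item[(a)] In type $E_6$, $k\le8$.
\item[(b)] In type $E_7$, $k\le12$. If $k>10$, then $s=7$ and $f\le6$.
\item[(c)] In type $E_8$ with $s\ne8$, $k\le15$. If $k>12$, then $f=15$.
\item[(d)] In type $E_8$ with $s=8$, $k\le18$. If $k>12$, then $f\le27$, and if $k=18$, then $f\le12$.
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that $W(q)=\prod_i(1-q^{d_i})/(1-q)$, where the degrees $d_i$ of $E_6$, $E_7$, $E_8$ are
\[
2,5,6,8,9,12;\qquad 2,6,8,10,12,14,18;\qquad 2,8,12,14,18,20,24,30.
\]
Since $Y(q)$ divides $W(q)$, we can write $Y(q)=\prod_d(1-q^d)^{m_d}$, with $m_d=0$ unless $d$ divides a degree. The multiplicity in $Y(q)$ of the $d$-th cyclotomic polynomial is $m_d+m_{2d}+\cdots$. For $d>1$ it is nonnegative and at most the number of degrees divisible by $d$. The same applies to the exponents $m'_d$ of $Y_K(q)$, with the degrees of $W_K$.

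Put $a_d=m_d-m'_d$. The quotient $Y(q)/Y_K(q)$ has degree $f$, is finite and nonzero at $q=1$, and equals $1+cq^k+\cdots$ with $c>0$. Hence
\[
a_d=0\ \ (d<k),\qquad a_k<0,\qquad \sum_d a_d=0,\qquad \sum_d da_d=f.
\]
As $m_k<0$ or $m'_k>0$, either $k$ is a proper divisor of a degree of $W$, or $k$ divides a degree of $W_K$. The degrees of $W_K$ are at most $8$ in type $E_6$, at most $10$ in type $E_7$ with $s\ne7$, and at most $12$ in type $E_8$ with $s\ne8$. This gives all the bounds on $k$.

In (b), $k>10$ forces $s=7$ and $k=12$. Then $a_{12}=-1$ and $a_{14},a_{18}\in\{0,1\}$, so $f\le18-12$.

In type $E_8$ with $k>12$, only $d\in\{14,15,18,20,24,30\}$ can contribute. Here $m_{15}\ge-m_{30}$, and the other five $m_d$ lie in $\{0,1\}$. If $s\ne8$, all six $m'_d$ vanish, so $a_{15}=-1$, $a_{30}=1$ and $f=15$. If $s=8$, then $a_{14},a_{15},a_{18}\ge-1$ and $a_{20},a_{24},a_{30}\in\{0,1\}$. Thus $f=\sum(d-19)a_d\le27$, and $k=18$ gives $f\le30-18$.
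\end{proof}

\begin{lemma}\label{zgamma}
For each root $\gamma$ of level one there is $z_\gamma\in W^K$ with $z_\gamma\omega=\omega-\gamma$. It lies in $W_Ks$, has length $\hgt\gamma$, and has $\gamma$ as a left inversion. If $\delta\le\gamma$ is also a root of level one, then $z_\gamma=uz_\delta$ is reduced, where $u$ has the same support as $\gamma-\delta$.
\end{lemma}
\begin{proof}
If $\delta<\gamma$, then $\ip{\gamma}{\gamma-\delta}>0$. So $\ip\gamma{\alpha_j}=1$ for some $j$ in the support of $\gamma-\delta$, and $\gamma-\alpha_j\ge\delta$ is a root. Thus $\gamma$ is reached from $\delta$ by steps $\beta\mapsto\beta+\alpha_j$ with $j\in K$ and $\ip{\omega-\beta}{\alpha_j}=1$. Each step lengthens the element of $W^K$ by the letter $j$, and $z_{\alpha_s}=s$.
\end{proof}

The elements $z_\gamma$ make up $W^K\cap W_KsW_K$. Call a component of $K$ \emph{outer} if it does not contain $o$. A full root of level one has coefficient $1$ at every node of an outer component.

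\begin{lemma}\label{levelone}
We have $z=z_\gamma$ for some root $\gamma$ of level one.
\end{lemma}
\begin{proof}
Suppose not, and write $z=hd$ with $h\in W_K$ and $d\in{}^KW$. The element $h$ sends each left inversion of $d$ to a blue root of positive level, hence to a full root.

A reduced word for $d$ begins with $s$ and contains $s$ again. The part before the second $s$ is $z_\beta^{-1}$ for a root $\beta$ of level one with $\ip{\omega-\beta}{\alpha_s}>0$. So the coefficients of $\beta$ at the neighbors of $s$ sum to at least $2$.

Suppose $\beta$ contains a neighbor $t'$ of $s$ in an outer component. By Lemma \ref{zgamma}, $st'$ is a prefix of $d$, so $h\alpha_s$ and $h(\alpha_s+\alpha_{t'})$ are full. But they differ by a root supported in that component, which is impossible. Hence $s\ne o$, and $\beta_t\ge2$ for the neighbor $t$ of $s$ in the direction of $o$.

Let $L$ consist of $[s,o]$ and the neighbors of $o$. It has type $D_m$, where $m=\#[s,o]+2$. In the usual coordinates for $\Phi_L$, with $\alpha_s=e_1-e_2$, the highest root is $\delta=e_1+e_2$, and $\delta\le\beta$. So $z_\delta^{-1}$ is a prefix of $d$. It follows that $\ell(d)\ge2m-2$ and that $I_L(d)$ contains
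\[
\Sigma=\{e_1-e_2\}\cup\{e_1\pm e_j\mid 3\le j\le m\}.
\]

Let $S_1$ be $S$ with the outer component removed, if there is one. The factor of $h$ supported in $S_1$ sends $\Sigma$ to roots with support $S_1$. The set $\Sigma$ contains two orthogonal roots, whereas no two full roots of a system of type $D$ are orthogonal. So $S_1$ is not of type $D$. This leaves type $E_n$ with $s\in\{1,2,6,7,8\}$.

We claim that $\ell(h)\ge n$. Otherwise the full root $h\alpha_s$ equals $\alpha_S$, and $h$ is a Coxeter element of $W_K$ having $t$ as a right descent. Then $h(\alpha_s+\alpha_t)$ has height less than $n$ and is not full. Therefore
\[
k\ge\ell(z)\ge n+2m-2,\qquad\text{where } m=5,4,5,6,7\text{ for } s=1,2,6,7,8.
\]
This contradicts Lemma \ref{numerics} unless $n=8$ and $s=2$.

In that case $h$ permutes $\varepsilon_1,\dots,\varepsilon_8$, and $\Sigma$ consists of the $\varepsilon_I$ with $I=123,124,134,125,135$. A root $\varepsilon_I$ with $\#I=3$ is full exactly when $8\in I$ and $1\notin I$. Hence $h(1)=8$ and $h^{-1}(1)\ge6$. So $\ell(h)\ge11$ and $k\ge17$, again contradicting Lemma \ref{numerics}.
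\end{proof}

\begin{prop}\label{DE}
Weyl groups of types $D$ and $E$ have no minimal splittings.
\end{prop}
\begin{proof}
Write $z=z_\gamma$. The root $\gamma$ is blue, hence full, and $\hgt\gamma\le k$. Put $\nu=z\omega=\omega-\gamma$. Then $z\Phi_K$ is the set of roots orthogonal to $\nu$. Since $z^{-1}\omega=\omega-\alpha_s$, the level of $z\beta$ is $-\ip\beta{\alpha_s}$ for $\beta\in\Phi_K$.

If $u\in W_K$ is a prefix of $z$, then each component of its support is a blue tube, because the pivot of that component lies in a left inversion of $u$. Taking $u=zs$ shows that all components of $K$ are blue.

\medskip\noindent\emph{Step 1. Let $a\ne s$ be a leaf with $\gamma_a=1$, and let $t$ be the neighbor of $s$ on $[s,a]$. Then $z\alpha_{[t,j]}$ is red for every $j\in[t,a]$.}

By Lemma \ref{zgamma}, $z=u\cdot(a\cdots ts)$, where the second factor is the word of the path and $u$ involves neither $s$ nor $a$. The second factor shifts $\alpha_{[t,j]}$ one node toward $s$. So $z\alpha_{[t,j]}$ contains $s$ but not $a$, and is red.

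\medskip\noindent\emph{Step 2. There are a neighbor $t$ of $s$ and a pivot $p$ of the component of $K$ containing $t$ such that $[t,p]\not\subseteq M$. If $s$ is not a leaf, this component can be taken to be outer.}

If a neighbor $t$ of $s$ lies in $M$, then $z\alpha_t$ is a simple root of level one, so it equals $\alpha_s$. Thus $\ip\gamma{\alpha_s}=1$, which forces $s$ to be a leaf and $\gamma_t=1$. Hence any outer component will do when $s$ is not a leaf.

Let $s$ be a leaf, and let $p$ be a pivot of $K$ as far from $s$ as possible. Suppose $[t,p]\subseteq M$. Let $[s,j^*]$ be the longest initial segment of $[s,o]$ on which all coefficients of $\gamma$ equal $1$. Then $\ip\gamma{\alpha_{j^*}}<0$, so $\alpha_{j^*}$ is not orthogonal to $\nu$. The element $z$ maps the simple roots of $[t,p]$ to those of a path starting at $s$, and this path must stop before $j^*$. Hence $p\in[t,j^*]$.

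Now Lemma \ref{zgamma}, with $\delta=\alpha_{[s,p]}$, gives a prefix of $z$ with support $S\setminus[s,p]$. The components of this set are therefore blue. A pivot of one of them is a pivot of $K$, since any root of $\Phi_K^+$ containing it either contains $p$ or is supported in that component. This contradicts the choice of $p$.

\medskip\noindent\emph{Step 3. The root $z\alpha_{[t,j]}$ is blue for some $j\in[t,p]$, and we can take $j\ne p$ unless $v\omega_p=\omega_p$.}

Write $v\omega_p=\omega_p-\eta$. If $\eta=0$, take $j=p$. Otherwise $\eta$ is a nonnegative combination of simple roots whose support is a tube in $M$ containing $p$. By Step 2 this tube does not contain $t$, and we let $j$ be the last node of $[t,p]$ outside it. In both cases $\alpha_{[t,j]}\notin\Phi_M$ and $\ip{\alpha_{[t,j]}}{v\omega_p}>0$. So Lemma \ref{coset} applies.

\medskip\noindent\emph{Step 4. The number $f$ exceeds the number of roots of $\Phi_K^+$ containing both $t$ and $p$.}

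Let $M_0$ be the component of $M$ containing $t$, or $\emptyset$ if $t\notin M$. Write $v=v_0v_1$ with $v_0\in W_{M_0}$ and $v_1\in W_{M\setminus M_0}$. As $p\notin M_0$, we have $v\omega_p=v_1\omega_p$. If $\beta$ contains $t$ and $p$, then $v_1\beta$ contains $t$, lies outside $\Phi_M$, and pairs positively with $v\omega_p$. By Lemma \ref{coset}, $zv_1\beta$ is a blue root of positive level. It differs from $\gamma$ because it is orthogonal to $\nu$.

\medskip\noindent\emph{Step 5. Conclusion.}

By Steps 1 and 3, $p$ lies on no path $[t,a]$ ending at a leaf $a\neq s$ with $\gamma_a=1$. Hence $s$ is a leaf, and $\gamma$ has coefficient at least $2$ at another leaf. This rules out type $D$. In type $E_n$ the list of roots shows that $\gamma_2\ge2$, so $s\in\{1,n\}$ and $k\ge\hgt\gamma\ge n+5$. We now apply Lemma \ref{numerics}, which excludes $E_6$ at once.

In type $E_7$ we get $s=7$ and $f\le6$. But $E_6$ has $7$ full roots, so Step 4 gives $f\ge8$.

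In type $E_8$ with $s=1$ we get $f=15$. Here $\gamma_8=1$, so $p=2$. The system $\Phi_K$, of type $D_7$, has $15$ positive roots containing both $2$ and $3$. So Step 4 gives $f\ge16$.

Finally, let $n=s=8$. Roots with $\gamma_2=3$ have height at least $22$, so $\gamma=\varepsilon_I$ with $\#I=6$ and $8\in I$. If $1\notin I$, then $\hgt\gamma\ge18$, so $k=18$ and $f\le12$. But $E_7$ has $16$ full roots, so Step 4 gives $f\ge17$.

Thus $1\in I$, which means $\gamma_1=1$. Then $p=2$, and $v\omega_2=\omega_2$ by Steps 1 and 3. A root $\beta\in\Phi_K^+$ containing $7$ either equals $\alpha_{[7,j]}$ with $j\in[7,1]$ or contains $2$. In the first case $z\beta$ does not contain the node $1$, as seen in Step 1. In the second case $\beta\notin\Phi_M$ by Step 2, and $z\beta$ is blue by Lemma \ref{coset}. So every root of level one that is orthogonal to $\nu$ and contains the node $1$ is blue.

This applies to the six roots $\varepsilon_i+\varepsilon_j+\varepsilon_8$ with $i,j\in I\setminus\{1,8\}$. Also $\varepsilon_J$ is blue for every $3$-subset $J$ of $\{1,\dots,7\}$, since it is a root of $\Phi_K$ containing the pivot $2$. Each of the $21$ roots $\varepsilon_{I'}$ with $\#I'=6$ and $8\in I'$ is a sum of one root of each of these two kinds, so it is blue. Adding a further $\varepsilon_J$ shows that the seven roots $\varepsilon_{\{1,\dots,8\}}+\varepsilon_i$ with $i\le7$ are blue. Hence $f\ge34$, whereas $f\le27$.
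\end{proof}

\section{Splittings in Weyl groups of types $B$, $G_2$ and $F_4$}\label{sec:rest}

We use Macdonald's formulas \cite{Mac} for $W(q,t)$:
\begin{align*}
B_n:&\quad \mathfrak S_n(q)\prod_{i=0}^{n-1}(1+q^it),\qquad\qquad G_2:\quad(1+q)(1+t)(1+qt+q^2t^2),\\
F_4:&\quad \mathfrak S_3(q)\,\mathfrak S_3(t)\,(1+qt)(1+q^2t)(1+qt^2)(1+q^2t^2)(1+q^3t^3).
\end{align*}
Each $Y_K(q,t)$ divides $W_K(q,t)$. Moreover $Q_Y(q,0)=Q_Y(0,t)=1$, because the factors defining $Q_Y$ then cancel in pairs. So $Q_Y$ is a product of integer powers of irreducible factors that involve both variables, apart from $1+t$ in type $B_n$, whose exponent is zero. The same holds for $Q_X$.

\begin{prop}\label{BG}
Weyl groups of types $B_n$ and $G_2$ have no minimal splittings.
\end{prop}
\begin{proof}
Suppose $(X,Y)$ is minimal. In type $B_n$, write $Q_Y=\prod_i(1+q^it)^{c_i}$. Lemma \ref{Q} gives $c_i=0$ for $i<n-1$. The factor $1+q^{n-1}t$ occurs once in $W(q,t)$ and in no proper $W_K(q,t)$. So one of $Q_X$, $Q_Y$ equals $1$. The same is true in type $G_2$, since $1+qt+q^2t^2$ is irreducible. By Lemma \ref{Q} all full roots have one color, say red. Then every node lies in a proper blue tube, for otherwise $x_0$ would be separable.

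In type $G_2$ both simple roots are therefore blue, and so is their sum, a contradiction. In type $B_n$ take $\alpha_0=e_1$ and $\alpha_i=e_{i+1}-e_i$. As in the proof of Lemma \ref{cover}(a), there are blue tubes $[0,j]$ and $[i,n-1]$ with $1\le i\le j+1\le n-1$. The root $e_n-e_i$ is blue. So is $e_{j+1}$ if $i=j+1$, and so is $e_i+e_{j+1}$ if $i\le j$. The sum of the two is $e_n$ or $e_{j+1}+e_n$. This is a blue full root, a contradiction.
\end{proof}

In type $F_4$ let $\alpha_1,\alpha_2$ be long, and write $(abcd)$ for $a\alpha_1+b\alpha_2+c\alpha_3+d\alpha_4$. The short full roots are $(1111)$, $(1121)$, $(1221)$, $(1231)$, $(1232)$. The long ones are $(1122)$, $(1222)$, $(1242)$, $(1342)$, $(2342)$.

\begin{lemma}\label{F4exists}
The pair \eqref{eq:F4} is a non-standard splitting with $y_0=4321\cdot432\cdot343$. The set $Y$ equals $[e,y_0]_R$, while $X\ne[e,x_0]_L$.
\end{lemma}
\begin{proof}
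Put $L=\{1,2,3\}$ and $E=\{e,3\}\cdot{}^LW$. By parabolic decomposition, $(W_L\cap W^{\{3\}},E)$ is a splitting and $\#E=48$. By Deodhar's lemma $E$ is stable under right multiplication by $W_{\{3,4\}}$, because $3$ and $4$ are not conjugate to $1$ or $2$.

Applying the letters of $432132\cdot4321\cdot432$ one after another to $\omega_4=(1232)$ gives
\begin{gather*}
(1231),\ (1221),\ (1121),\ (0121),\ (0111),\ (0011),\ (0010),\\
-(0010),\ -(0110),\ -(1110),\ -(1111),\ -(1121),\ -(1221).
\end{gather*}
Each step lowers the weight, so the word is reduced and its initial segments lie in ${}^LW$. The segments of lengths $0,3,4,6,9,10,13$ give weights pairing nonnegatively with $\alpha_3$ and $\alpha_4$, so they lie in $W^{\{3,4\}}$. So does $4321\cdot432=3\cdot432132\in E$, since $(0011)$ pairs positively with both roots. These eight elements form the set $\{e,432132\}\{e,4321\}\{e,432\}$. By counting, $E=\{e,432132\}\cdot Y$ with unique reduced factorizations. Hence \eqref{eq:F4} is a splitting.

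The blue roots, that is, the left inversions of $y_0$, are
\[
(0001),\ (0011),\ (0122),\ (1122),\ (0010),\ (0121),\ (1242),\ (1121),\ (1232),\ (0111).
\]
The element $4321\in Y$ has the red right inversions $(1000)$, $(1100)$, $(1110)$, $(1111)$. So $X\ne[e,x_0]_L$, and the splitting is not standard.

The $X$-factor of an element of $[e,y_0]_R$ has only blue left inversions. The only blue root of $\Phi_L$ is $\alpha_3$, and $432132$ has the red left inversion $(1222)$. So this factor is $e$, and $Y=[e,y_0]_R$.
\end{proof}

\begin{prop}\label{F4}
The minimal splittings in type $F_4$ are the four described in Theorem \ref{main}(c).
\end{prop}
\begin{proof}
Let $(X,Y)$ be minimal. By Lemma \ref{Q}, the factors $1+q^2t$ and $1+qt^2$ do not occur in $Q_Y$, and $1+qt$ has the same exponent as $1-qt+q^2t^2$. Thus
\[
Q_Y=(1+q^2t^2)^i(1+q^3t^3)^j,\qquad i,j\in\{0,1\},
\]
and $Q_X$ has the complementary exponents. There are $2i+3j$ blue full roots of each length.

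\emph{There is a near pivot.} Suppose not. If $\{1,2,3\}$ and $\{2,3,4\}$ had different colors, then $\{2,3\}$ could not contain both their pivots, and $1$ or $4$ would be a near pivot. So we may assume that both are red. By Lemma \ref{cover}(a), $\{1,2\}$ and $\{3,4\}$ are blue. It follows that the nodes $2,3$ are red and $1,4$ are blue.

The suffixes of $w=14232\cdot4=123432$ whose left descents lie in $\{1,4\}$ are $e$, $4$, $432$, $12324$ and $w$. The last three have a red left inversion, $(0122)$ or $(1110)$. Also $w\notin X$, as it has the right descent $4$. Hence $14232\in X$.

The prefixes of $w'=2\cdot14232=124312$ whose right descents lie in $\{2,3\}$ are $e$, $2$, $12$, $1243$ and $w'$. The last three have a blue right inversion, $(1100)$ or $(0011)$. Also $w'\notin Y$, as it has the left descent $2$. Hence $14232\in Y$, a contradiction.

\emph{The nodes $1$ and $4$ are near pivots of opposite colors.} By symmetry we may assume that some $s\in\{1,2\}$ is a red near pivot. Then at least two full roots of each length are blue, while $(1100)$, $(1110)$, $(1120)$, $(1220)$ are red. If $s=2$, then $(0122)$ is red as well. Adding it to these four roots shows that $(1222)$, $(1232)$, $(1242)$, $(1342)$ are red, and so is $(2342)=(1110)+(1232)$. This leaves at most one long blue full root. Hence $s=1$.

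Put $K=\{2,3,4\}$. Since $Y_L=Y_{L\setminus\{1\}}$ for all proper $L$, we have $Q_Y=Y(q,t)/Y_K(q,t)$. Every prefix of $y_0$ involving $1$ has full support. The shortest such prefix shows that $K$ is blue.

If $(0001)$ is red, then so are $(1111)$, $(1121)$, $(1221)$. If $(0011)$ is red, then so are $(1111)$, $(1121)$, $(1231)$. In either case $Q_Y=1+q^2t^2$, so $Y\setminus W_K$ has an element of length $4$. This element must be $4321$, whose left inversions include $(0001)$ and $(0011)$, a contradiction. So both roots are blue, and $4$ is a blue near pivot.

\emph{Uniqueness.} Both colors occur among the full roots, so $Q_Y$ is $1+q^2t^2$ or $1+q^3t^3$. The two symmetries in Theorem \ref{main}(c) permute transitively the four choices for $Q_Y$ and the color of $1$. It thus suffices to show that \eqref{eq:F4} is the only possibility when $1$ is red and $Q_Y=1+q^2t^2$.

The dual splitting is non-standard, since $y_0^{-1}$ is not separable. It is minimal by Proposition \ref{BG} and \cite[Theorem 4]{GG2}. It has the same polynomial $Y(q,t)$, because all factors of $W(q,t)$ are palindromic. This polynomial determines $Q_Y$. It also determines the color of $1$, which is red exactly when $1+q^2t$ does not divide $Y(q,t)$. So everything above applies to the dual too.

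The length of $y_0^K$ equals the number of blue full roots of the dual, which is $4$. As $y_0^K$ is a prefix of $y_0$ involving $1$, it is $4321$. Likewise $(y_0^{-1})^K=4321$. Therefore
\[
y_0=g\cdot1234=4321\cdot g'\qquad\text{with } g,g'\in W_K.
\]
The element $l=(432)^{-1}g\in W_K$ then fixes $\omega_1-\alpha_1$. So $l\in W_{\{3,4\}}$, $g=432\cdot l$ and $g'=l\cdot234$. The blue roots $(0111)=432\,\alpha_3$ and $(0121)=432\,(\alpha_3+\alpha_4)$ lie in $I_L(g)$, so $l\in\{34,343\}$. The same argument for the dual gives $l^{-1}\in\{34,343\}$, and hence $l=343$.

Thus $y_0=4321\cdot343\cdot234=4321\cdot432\cdot343$. By Lemma \ref{F4exists}, $[e,y_0]_R$ has $24$ elements, $12$ of them in $W_K$. Since $\#Y=2\,\#Y_K=24$, we get $Y=[e,y_0]_R$. Finally, $Y$ determines $X$ by induction on length: an element lies in $X$ exactly when it is not a reduced product $xy$ with $x\in X$ and $y\in Y\setminus\{e\}$.
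\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove (b) and (c) by induction on the rank. By Lemma \ref{basic}(d), a splitting is standard as soon as its restrictions to the irreducible components are. No proper parabolic subgroup of an irreducible Weyl group has a component of type $F_4$. So, by induction, every non-standard splitting of an irreducible Weyl group is minimal. Type $A$ is covered by \cite[Theorem 4]{GG2}, and type $C$ has the same Coxeter system as type $B$. The other types are covered by Propositions \ref{DE}, \ref{BG} and \ref{F4}.

For (a), a product of splittings is clearly a splitting. Conversely, let $(X,Y)$ split $W=W_1\times W_2$ with $W_1$ irreducible, and let $(X_i,Y_i)$ be its restrictions. By (b), (c) and Lemma \ref{F4exists}, after passing to $(Y^{-1},X^{-1})$ if necessary, we may assume that $Y_1$ contains every element of $W_1$ whose left inversions are blue.

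Count the lengths in $W_1$ and $W_2$ by separate variables. The polynomial $X(q_1,q_2)$ divides $W_1(q_1)W_2(q_2)$, so it equals $X_1(q_1)X_2(q_2)$ by unique factorization. Thus $X$ and $X_1\times X_2$ have equally many elements of each length.

Suppose that $(X,Y)$ agrees with $(X_1\times X_2,Y_1\times Y_2)$ in all lengths below $m\ge1$. The elements of length $m$ in $X\cup Y$ are those that do not factor into two nonidentity elements, and these are the same for both splittings. Suppose an element $x_1x_2\in X_1\times X_2$ of length $m$ lies in $Y$. Its prefix $x_1$ lies in $X_1\cap Y_1=\{e\}$, and then $x_2\in X\cap Y=\{e\}$, which is absurd. So all these elements lie in $X$, and by counting the two splittings agree in length $m$. Induction on the number of components completes the proof.
\end{proof}

Theorem \ref{main} does not extend verbatim to non-crystallographic groups. In the dihedral group of order $16$ with generators $s,t$, the sets $\{e,s,ts,sts\}$ and $\{e,t,tsts,tstst\}$ form a splitting whose second factor is not an interval. We have not classified the splittings of the non-crystallographic finite Coxeter groups, and it would be interesting to do so, particularly in type $H_4$.

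\end{document}
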